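\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
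\DeclareMathOperator{\St}{St}
\newcommand{\gen}[1]{\langle #1\rangle}
\let\la=\lambda
\let\La=\Lambda
\let\vhi=\varphi
\let\Ga=\Gamma
\let\ka=\kappa

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the weight condition for type $\mathsf C$]
{A short proof of the inductive blockwise Alperin weight condition\\
for type $\mathsf C$ at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng and Malle that the simple groups
$\PSp_{2n}(q)$, $q$ odd, satisfy the inductive blockwise Alperin weight
condition at the prime $2$. The weights of all blocks are obtained directly from
the blocks with cyclic, semidihedral or quaternion defect groups, and the Brauer
characters are counted against the $2$-regular classes. No classification of
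radical subgroups, unitriangular decomposition matrix or Morita equivalence is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$ and a finite group $G$. If $R\le G$ is an $\ell$-subgroup and
$\vhi$ is an irreducible character of $N_G(R)/R$ of defect zero, then $(R,\vhi)$
is called an \emph{$\ell$-weight} of $G$. It \emph{belongs} to the block of $G$
induced from the block of $N_G(R)$ in which $\vhi$ lies. Write $\cW(B)$ for the
set of $G$-classes of weights belonging to a block $B$, and $\cW(G)$ for the
union of these sets. Alperin's conjecture \cite{Al87} asserts that
$$|\IBr(B)|=|\cW(B)|.$$

After Navarro and Tiep \cite{NT11} had treated the version without blocks,
Sp\"ath \cite{Sp13} reduced the conjecture to a stronger statement about simple
groups, the \emph{inductive blockwise Alperin weight condition}. (A proof of the
numerical conjecture has since been announced in \cite{OAI}. We do not use it.)

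For type $\mathsf C$ in odd characteristic and $\ell=2$ the inductive condition
is due to Feng and Malle \cite{FM22}. Their argument rests on An's
classification of $2$-weights \cite{An93}, on Chaneb's unitriangular basic set
\cite{Ch18}, on the Bonnaf\'e--Rouquier Morita equivalence, and on a criterion
of Brough and Sp\"ath. Feng, Yu and Zhang \cite{FYZ} later corrected An's list
of radical subgroups. B.~Zhang \cite{Zh26} pointed out that the correction
affects the non-principal blocks, and gave a second proof. He checks the
principal block against the corrected list, and reaches the other blocks through
the Jordan reduction of \cite{FLZ22} and known results for type $\mathsf A$.
The proof given here uses none of these tools.

\begin{mainthm}\label{main}
 Let $q$ be odd and let $S=\PSp_{2n}(q)$ be simple. Then $S$ satisfies the
 inductive blockwise Alperin weight condition at the prime $2$.
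\end{mainthm}

As in \cite{FM22}, the task is to find a blockwise equivariant bijection between
$\IBr(G)$ and $\cW(G)$ for $G=\Sp_{2n}(q)$. We identify both sets with one set
of labels, which is read off from the $2$-regular classes. For Brauer characters
this takes only Lusztig induction and Brauer's permutation lemma.

The main simplification concerns the weights, which we treat in all blocks at
once. Removing direct and wreath products leaves central products $P\circ E$,
where $E$ is extraspecial and $P$ has no normal four-subgroup. The existence of
a weight forces $P$ to be a \emph{defect group} of a block of a smaller
symplectic group, or else $P\cong Q_8$. There are only three kinds of blocks
with such defect groups, so the centralisers of radical subgroups never have to
be classified.

Several ideas are borrowed. Describing weights by wreath products and $2$-cores
goes back to Alperin and Fong \cite{AF90} and to An \cite{An93}, and the passage
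to characteristic elementary abelian subgroups is also the method of \cite{FYZ}.
Lemma~\ref{lem:prim} is a variant of P.~Hall's theorem on groups of symplectic
type, and the elements $1+x$ used after it are the classical generators of
normalisers of extraspecial groups. Counting the Brauer characters of the
principal block by subtracting the other blocks is an argument of Geck
\cite{Ge94}; see also \cite{Ch18}. Lemma~\ref{lem:lattice} is a special case of
Conlon's theorem \cite{Co68}, which replaces unitriangularity in \cite{Zh26} and
\cite{FW26}.
\medskip

We collect the quoted results in \S\ref{sec:prel} and reduce
Theorem~\ref{main} to the existence of a bijection in \S\ref{sec:red}. The Brauer
characters are labelled in \S\ref{sec:brauer} and the weights are determined in
\S\ref{sec:weights}. The two descriptions are matched in \S\ref{sec:bij}.

\section{Preliminaries}\label{sec:prel}

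\subsection{Brauer pairs and weights}

From now on $\ell=2$ and $k=\overline\FF_2$. Blocks of a finite group $G$ are
identified with their idempotents in $kG$. We use the following standard facts;
see \cite[\S\S40--41]{Th95} and \cite{Ke07}.

\begin{enumerate}[(P1)]
 \item A Brauer pair $(R,e)$ belongs to the unique block $B$ with
  $\Br_R(B)e=e$. If $R_0\unlhd R$ and $e_0$ is an $R$-stable block of $C_G(R_0)$
  with $\Br_R(e_0)e=e$, then $(R_0,e_0)\le(R,e)$, so both pairs belong to the
  same block. The maximal pairs $(D,e_D)$ of $B$ are conjugate, and $D$ is a
  defect group of $B$.
 \item The pair $(R,e)$ is \emph{self-centralising} if $e$ has defect group
  $Z(R)$. Equivalently, $C_D(R')\le R'$ for every conjugate $(R',e')$ of $(R,e)$
  contained in $(D,e_D)$. Such a pair is maximal if and only if
  $\Out(R,e):=N_G(R,e)/RC_G(R)$ has odd order.
 \item A weight $(R,\vhi)$ lies over a single $N_G(R)$-class of pairs $(R,e)$.
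  These are self-centralising and belong to the same block as the weight. The
  weights over a self-centralising pair $(R,e)$ correspond to the projective
  simple modules of a twisted group algebra of $\Out(R,e)$ over $k$. So there
  are none if $O_2(\Out(R,e))\ne1$. If the Schur multiplier of $\Out(R,e)$ is a
  $2$-group, their number is the number of its characters of defect zero.
\end{enumerate}

Let $m$ be a power of $2$. Raising all coefficients to the $m$-th power is a ring
automorphism $a\mapsto a^{[m]}$ of $kG$. It permutes the blocks and the
projective simple modules, hence also the characters of defect zero, and we use
the same notation for these permutations. They preserve defect groups and commute
with group isomorphisms.

\subsection{Classical groups over $\FF_2$}\label{sub:F2}

The Steinberg character $\St$ is the only character of defect zero of
$\GL_c(2)$, of $\Sp_{2d}(2)$, and of $\Omega^\pm_{2d}(2)$ for $d\ge2$. Hence
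$\GO^\pm_{2d}(2)$ has no such character for $d\ge2$. The groups
$\GO_2^+(2)\cong C_2$, $\GO_2^-(2)\cong\fS_3$ and $\Omega_2^-(2)\cong C_3$ have
none, one and three, respectively. The Schur multipliers of $\Sp_{2d}(2)$,
$\Omega^\pm_{2d}(2)$ and $\GO^\pm_{2d}(2)$ are $2$-groups
(see \cite[\S6.1]{GLS98}). The groups $\Sp_{2d}(2)$ and $\GO^-_{2d}(2)$ are
generated by their transvections, and $\Omega^-_{2d}(2)$ consists of the products
of an even number of transvections of $\GO^-_{2d}(2)$ (see \cite{Tay92}). Finally,
$\Out(2^{1+2d}_\pm)=\GO^\pm_{2d}(2)$ by \cite{Wi72}.

\subsection{Symplectic groups and their automorphisms}

Let $q$ be a power of an odd prime $p$, let $V$ be a symplectic space of
dimension $2n$ over $\FF_q$, and put $G=\Sp(V)=\bG^F$ and $z=-1\in G$. Fix a
non-square $\nu\in\FF_q$ and let
$$\Sigma=\FF_q^\times/(\FF_q^\times)^2\times\operatorname{Gal}(\FF_q/\FF_p)
  =\gen\delta\times\gen{F_p}.$$
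For $\sigma=(a,\tau)\in\Sigma$ with $a\in\{1,\nu\}$, a \emph{$\sigma$-map} between
symplectic spaces is a $\tau$-semilinear bijection $g$ with
$(gv,gw)=a\,\tau((v,w))$. Such maps exist between any two spaces of equal
dimension, they are unique up to isometries, and an orthogonal sum of
$\sigma$-maps is a $\sigma$-map. By transport of structure, $\Sigma$ therefore
acts on the blocks, characters and classes of weights of all the groups $\Sp(V)$,
compatibly with orthogonal sums. If $G/\gen z$ is simple, then $\Sigma$ induces
its full outer automorphism group \cite[Thm.~2.5.1]{GLS98}.

Let $\cF$ consist of $\Ga_0=(x-1)^2$ and of the following polynomials $\Ga$. Take
a monic irreducible $\Delta\in\FF_q[x]$ whose roots have odd order greater than
$1$, and let $\Delta^*$ have the inverse roots. If $\Delta=\Delta^*$, put
$\Ga=\Delta$ and $q_\Ga=-q^{\deg\Ga/2}$. Otherwise put $\Ga=\Delta\Delta^*$ and
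$q_\Ga=q^{\deg\Ga/2}$. We let $\delta$ act trivially on $\cF$, and we let $F_p$
replace the roots of each polynomial by their $p$-th roots.

Let $\cS_n$ be the set of products $s=\prod_{\Ga\in\cF}\Ga^{m_\Ga}$ of degree
$2n$, and write $m_0=m_{\Ga_0}$. Via characteristic polynomials, $\cS_n$ labels
the semisimple classes of odd order in $G$. After removing one factor $x-1$, it
also labels those in the dual group $\SO_{2n+1}(q)$. The centraliser in $G$ of an
element with label $s$ is isomorphic to
$$L_s=\Sp_{2m_0}(q)\times\prod_{\Ga\ne\Ga_0}\GL_{m_\Ga}(q_\Ga),$$
where $\GL_m(-r)=\GU_m(r)$.

\subsection{The $2$-blocks}

The centraliser in $\bG^*$ of an element with label $s$ is a Levi subgroup. Let
$\bL_s\le\bG$ be dual to it, so that $\bL_s^F=L_s$, and let $\hat s$ be the
linear character of $L_s$ dual to $s$. It has odd order. The pair
$(\bL_s,\hat s)$ is unique up to $G$-conjugacy. For a suitable orthogonal
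decomposition $V=\bigoplus V_\Ga$, it is the product of the pairs attached to the
$\Ga^{m_\Ga}$ in the groups $\Sp(V_\Ga)$.

As usual, $\cE_2(G,s)$ is the union of the Lusztig series whose labels have odd
part $s$. We write $d^1$ for multiplication by the characteristic function of the
$2$-regular elements.

\begin{thm}\label{thm:input}
 Let $s\in\cS_n$.
 \begin{enumerate}[\rm(a)]
  \item The set $\cE_2(G,s)$ is a single block $B_s$, every block arises in this
   way, and the Sylow $2$-subgroups of $L_s$ are defect groups of $B_s$. The set
   $\cE_2(L_s,1)$ is the principal block $b_s$ of $L_s$.
  \item A $\sigma$-map carries $B_s$ to $B_{\sigma s}$, and $(\bL_s,\hat s)$ to
   a pair attached to $\sigma s$.
  \item Let $A\le G$ be an elementary abelian $2$-group with eigenspaces
   $V_1,\dots,V_r$, so that $C_G(A)=\prod\Sp(V_i)$. The Brauer pair
   $(A,B_{s_1}\otimes\dots\otimes B_{s_r})$ belongs to $B_{s_1\cdots s_r}$.
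  \item The map $\psi\mapsto\pm R_{\bL_s}^{\bG}(\hat s\psi)$ is a bijection
   $\Irr(b_s)\to\Irr(B_s)$, with a sign independent of $\psi$. Lusztig induction
   commutes with $d^1$ and does not depend on the parabolic subgroup.
 \end{enumerate}
\end{thm}

Part~(a) is \cite[Prop.~1.5]{En08}; see also \cite[Thm.~21.14]{CE04}. For~(b) see
\cite[\S7]{Ta18}. Part~(c) is \cite[Thm.~3.2]{BM89}, applied successively to
involutions generating $A$. For~(d) see \cite[Prop.~9.6, Thm.~9.16]{CE04} and
\cite[\S3.3]{GM20}.

\section{Reduction of the inductive condition to a bijection}\label{sec:red}

Let $S$ be a simple group whose Schur multiplier is a $2$-group, so that $S$ is
its own universal $2'$-covering group. The inductive condition
\cite[Def.~4.1]{Sp13} then holds if there is a block-preserving
$\Aut(S)$-equivariant bijection $\IBr(S)\to\cW(S)$ with the following property.

\begin{enumerate}[$(*)$]
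 \item Suppose that $\chi$ is mapped to the class of $(Q,\psi)$, and view $\psi$
  as a Brauer character of $N_S(Q)$. Put $X=\Aut(S)_\chi$ and $H=N_X(Q)$. Then
  there are extensions $\tilde\chi\in\IBr(X)$ of $\chi$ and
  $\tilde\psi\in\IBr(H)$ of $\psi$, equal if $Q=1$, such that
  $\bl(\tilde\psi|_{J\cap H})^J=\bl(\tilde\chi|_J)$ for all $S\le J\le X$.
\end{enumerate}

In our situation this property is automatic; compare \cite{KS16} for cyclic outer
automorphism groups.

\begin{prop}\label{prop:crit}
 Suppose that $\Out(S)$ is abelian and that its odd part is cyclic. Then every
 block-preserving $\Aut(S)$-equivariant bijection $\IBr(S)\to\cW(S)$ satisfies
 $(*)$.
\end{prop}

\begin{proof}
By equivariance, $H$ fixes $\psi$. The odd Sylow subgroups of $X/S$ and of
$H/N_S(Q)$ are cyclic, so $\chi$ extends to $X$ and $\psi$ has an extension
$\tilde\psi$ to $H$ \cite[Thms.~8.12, 8.29]{Na98}. If $Q=1$, the block has defect
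zero, so $\chi=\psi$, and we take $\tilde\chi=\tilde\psi$.

In general, every $J$ with $S\le J\le X$ is normal in $X$. The block
$B_J=\bl(\tilde\psi|_{J\cap H})^J$ is defined because $J\cap H=N_J(Q)$. Let
$K\subseteq J$ be a conjugacy class of $X$. The central characters of $B_X$ and
$B_J$ take the same value on its class sum, namely the scalar by which the sum of
$K\cap H$ acts in a representation affording $\tilde\psi$. Thus $B_X$ covers
$B_J$ \cite[Thm.~9.5]{Na98}.

In particular $B_X$ covers $B_S=\bl(\chi)$, so it contains some
$\tilde\chi\in\IBr(X)$ lying over $\chi$ \cite[Thm.~9.4]{Na98}. As $\chi$ extends
and $X/S$ is abelian, $\tilde\chi$ is an extension of $\chi$. The block
$\bl(\tilde\chi|_J)$ is $X$-stable and covered by $B_X$. It is therefore the only
block of $J$ covered by $B_X$, and equals $B_J$.
\end{proof}

\section{Automorphisms and $2$-Brauer characters}\label{sec:brauer}

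For $s=\prod\Ga^{m_\Ga}$ let $\La_s$ be the set of tuples
$(\mu^+,\mu^-,(\la_\Ga)_{\Ga\in\cF})$ of partitions such that $\mu^+$ and $\mu^-$
each have distinct parts and
$$|\mu^+|+|\mu^-|+|\la_{\Ga_0}|=m_0,\qquad
  |\la_\Ga|=m_\Ga\quad\text{for }\Ga\ne\Ga_0 .$$
The group $\Sigma$ acts on $\La(n)=\coprod_{s\in\cS_n}\La_s$ as follows: $\delta$
interchanges $\mu^+$ and $\mu^-$, and $F_p$ moves each $\la_\Ga$ to position
$F_p\Ga$.

\begin{lem}\label{lem:classes}
 Each of $1$, $\delta$, $F_p$ has as many fixed points on the set of $2$-regular
 classes of $G$ as on $\La(n)$.
\end{lem}

\begin{proof}
A $2$-regular class is given by some $s\in\cS_n$ and a unipotent class of the
centraliser $L_s$. In the factor $\GL_{m_\Ga}(q_\Ga)$, the latter is given by its
Jordan type $\la_\Ga$.

For unipotent $u\in\Sp_{2m_0}(q)$ put $N=(u-1)(u+1)^{-1}$. Then $(v,N^{j-1}w)$
induces a non-degenerate form on
$$M_j=\ker N^j/(\ker N^{j-1}+N\ker N^{j+1}),$$
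which is alternating for odd $j$ and symmetric for even $j$. The isometry types of
these forms classify $u$, and they are subject only to $\sum j\dim M_j=2m_0$
\cite[\S2.6]{Wa63}. For odd $j$ write $\dim M_j=2r_j$. For $j=2i$, the form has a
unique expression
$$\gen{1,1}^{r_j}\perp\gen1^{a_i}\perp\gen\nu^{b_i},\qquad a_i,b_i\in\{0,1\}.$$
Let $\la_{\Ga_0}$ have $r_j$ parts equal to $j$ for every $j$, and put
$\mu^+=\{i\mid a_i=1\}$ and $\mu^-=\{i\mid b_i=1\}$. This labels the $2$-regular
classes by $\La(n)$.

Now $\delta$ multiplies the forms by $\nu$. Since $\gen{\nu,\nu}\cong\gen{1,1}$,
it interchanges $\mu^+$ and $\mu^-$. The automorphism $F_p$ preserves the types of
the forms and raises eigenvalues to the $p$-th power. So it acts on the labels as
$F_p^{-1}$ does, and has the same fixed points as $F_p$.
\end{proof}

\begin{lem}\label{lem:lattice}
 Let $\gen\delta\le\Sigma'\le\Sigma$, and let $X$, $Y$ be finite $\Sigma'$-sets.
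 If $\ZZ X\cong\ZZ Y$ as $\ZZ\Sigma'$-modules, then $X\cong Y$ as
 $\Sigma'$-sets.
\end{lem}

\begin{proof}
By Burnside's theorem of marks, it suffices to show that the module $M=\ZZ X$
determines $|X^H|$ for all $H\le\Sigma'$. For cyclic $H$ this number is a trace.
Otherwise $H=\gen\delta\times K$ with $K\le\gen{F_p}$. We have
$M^\delta/(1+\delta)M\cong\FF_2[X^\delta]$. Taking dimensions of fixed spaces, we
obtain the number of orbits on $X^\delta$ of each subgroup of $K$. Since $K$ is
cyclic, the orbit counting formula and induction on $|K|$ now give
$|(X^\delta)^K|$.
\end{proof}

\begin{prop}\label{prop:brauer}
 There is a $\Sigma$-equivariant bijection $\IBr(G)\to\La(n)$ which maps
 $\IBr(B_s)$ onto $\La_s$ for every $s\in\cS_n$.
\end{prop}

\begin{proof}
It suffices to show that $\IBr(B_s)\cong\La_s$ as sets acted on by the stabiliser
$\Sigma_s$. We use induction on $n$, the case $n=0$ being trivial.

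Consider first the principal block of $\GL_m(q_\Ga)$. All class functions of this
group are uniform \cite[\S2.4]{GM20}, so the block is spanned by the
Deligne--Lusztig characters $R_\bT(\theta)$ with $\theta$ of $2$-power order.
Hence its Brauer characters have the same span as the functions
$d^1R_\bT(\theta)=d^1R_\bT(1)$. These are indexed by the partitions of $m$, and
they are linearly independent by the orthogonality of Green functions. They are
also fixed by field and graph automorphisms. So we may label the irreducible
Brauer characters of this block by the partitions of $m$, and each of them is
fixed by these automorphisms.

Now let $s\ne\Ga_0^n$, so that $m_0<n$. By the last paragraph and by induction,
$\La_s$ labels $\IBr(b_s)$. Let $\sigma\in\Sigma_s$. Applying
Theorem~\ref{thm:input}(b) to each $V_\Ga$, we find a $\sigma$-map $g$ of $V$
which stabilises $(\bL_s,\hat s)$ and maps $V_\Ga$ to $V_{\sigma\Ga}$. It acts as
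$\sigma$ on the symplectic factor of $L_s$. It permutes the other factors as
$\sigma$ permutes $\cF$, up to inner, field and graph automorphisms. So $g$ acts
on $\IBr(b_s)$ as $\sigma$ acts on $\La_s$.

The linear extension of the bijection in Theorem~\ref{thm:input}(d) commutes with
$d^1$ and intertwines $g$ with $\sigma$. Since $d^1(\ZZ\Irr(B))=\ZZ\IBr(B)$ for
every block $B$, it gives an isomorphism $\ZZ\La_s\cong\ZZ\IBr(B_s)$ of
$\ZZ\Sigma_s$-modules. By Lemma~\ref{lem:lattice}, $\IBr(B_s)\cong\La_s$.

Finally let $s=\Ga_0^n$. By Brauer's permutation lemma and
Lemma~\ref{lem:classes}, each of $1$, $\delta$, $F_p$ has equally many fixed
points on $\IBr(G)$ and on $\La(n)$. Subtracting the blocks already treated, we
see that the same holds for $\IBr(B_s)$ and $\La_s$. As $F_p$ acts trivially on
$\La_s$, it acts trivially on $\IBr(B_s)$. The two sets have the same size and
the same number of fixed points under $\delta$, so they are isomorphic.
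\end{proof}

\section{Automorphisms and $2$-weights}\label{sec:weights}

\subsection{Direct products}

Let $(R,\vhi)$ be a weight of $G$, so that $R=O_2(N_G(R))$. Every $2$-subgroup $K$
normalised by $N_G(R)$ lies in $R$. Indeed, $N_{KR}(R)$ is a normal $2$-subgroup
of $N_G(R)$ and so equals $R$, which forces $KR=R$. In particular $z\in R$.

\begin{lem}\label{lem:split}
 Let $(R,\vhi)$ be a weight of $G$, and let $A$ be a characteristic elementary
 abelian subgroup of $R$ with eigenspaces $V_1,\dots,V_r$. Then
 $C_R(A)=\prod R_i$ with $-1\in R_i\le\Sp(V_i)$.
\end{lem}

\begin{proof}
Let $R_i\le\Sp(V_i)$ be generated by $-1$ and the projection of $C_R(A)$. The
$2$-group $\prod R_i$ contains $C_R(A)$, centralises $A$ and is normalised by
$N_G(R)$. So it equals $C_R(A)$.
\end{proof}

Call a weight $(R,\vhi)$ of $\Sp(V)$, $V\ne0$, \emph{indecomposable} if $Z(R)$ is
cyclic. Let $\cJ$ be the set of isometry classes of indecomposable weights, for
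all $V$ together. For $w\in\cJ$ let $B_{s(w)}$ be the block to which $w$ belongs.

\begin{prop}\label{prop:product}
 There is a $\Sigma$-equivariant bijection between $\cW(G)$ and the set of
 functions $\ka\colon\cJ\to\{2\text{-cores}\}$ with
 $\sum_w|\ka(w)|\deg s(w)=2n$. The weight labelled by $\ka$ belongs to $B_s$ for
 $s=\prod_w s(w)^{|\ka(w)|}$.
\end{prop}

\begin{proof}
Let $(R,\vhi)$ be a weight and $A=\Omega_1(Z(R))$. By Lemma~\ref{lem:split},
$R=\prod R_i$. An involution in $Z(R_i)$ lies in $A$ and so is scalar on $V_i$.
Thus $Z(R_i)$ is cyclic.

Conversely, let $R=\prod R_i$ be any product of $2$-groups with
$-1\in R_i\le\Sp(V_i)$ and $Z(R_i)$ cyclic. Then the $V_i$ are the eigenspaces of
$\Omega_1(Z(R))$, so $N_G(R)$ permutes them. Therefore $N_G(R)/R$ is a direct
product of groups $H\wr\fS_t$, one for each isometry type of pairs $(V_i,R_i)$.
Here $H=N_{\Sp(V_i)}(R_i)/R_i$, and $t$ is the multiplicity of the type.

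The irreducible characters of $H\wr\fS_t$ are labelled by the partition-valued
functions on $\Irr(H)$ of total size $t$, naturally in $H$ \cite[\S4.3]{JK81}. By
the degree formula, defect zero means that the function is supported on
characters of defect zero and that its values are $2$-cores. This gives the
bijection, and its naturality gives the equivariance.

The weight labelled by $\ka$ lies over a pair $(R,\bigotimes e_i)$, where
$(R_i,e_i)$ lies under some $w_i\in\cJ$ and each $w$ occurs $|\ka(w)|$ times. By
(P1) this pair contains $(\Omega_1(Z(R)),\bigotimes B_{s(w_i)})$. Now apply
Theorem~\ref{thm:input}(c).
\end{proof}

\subsection{Wreath products}

Let $T$ be an elementary abelian group of order $m=2^c$. Let
$V=\bigoplus_{t\in T}V_t$ be an orthogonal sum of copies of a space $V_1$, and
put $G_1=\Sp(V_1)$. The affine group $\AGL(T)=T\rtimes\GL_c(2)$ acts on $V$ by
permuting the summands. Let $A_T\le G_1^T$ be the group of affine functions
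$T\to\{\pm1\}$. Then $E_T=A_TT$ is extraspecial of type $2_+^{1+2c}$, or equals
$\gen z$ if $c=0$. Its centraliser in $G$ is the diagonal copy of $G_1$, which we
identify with $G_1$.

For a $2$-subgroup $R_1\le G_1$ containing $-1$ we can form the wreath product
$R_1\wr T$ and the central product $R_1\circ E_T$. Both have centraliser
$C_{G_1}(R_1)$ in $G$.

\begin{lem}\label{lem:block}
 Let $R$ be $R_1\wr T$ or $R_1\circ E_T$. If the Brauer pair $(R_1,e)$ of $G_1$
 belongs to $B_s$, then the Brauer pair $(R,e^{[m]})$ of $G$ belongs to
 $B_{s^m}$.
\end{lem}

\begin{proof}
Put $R_0=R\cap G_1^T$. Then $R=R_0T$, $A_T\le Z(R_0)$ and
$C_G(R_0)=C_{G_1}(R_1)^T$. We have
$$\Br_{R_0}(B_s^{\otimes m})=\Br_{R_1}(B_s)^{\otimes m}\qquad\text{and}\qquad
  \Br_R(e^{\otimes m})=e^{[m]},$$
the latter because $\Br_R$ retains just the terms on the diagonal. Hence
$(A_T,B_s^{\otimes m})\le(R_0,e^{\otimes m})\le(R,e^{[m]})$ by (P1), and
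Theorem~\ref{thm:input}(c) applies.
\end{proof}

For a $2$-subgroup $R\le G$ with cyclic centre and $z\in R$, define
$$Y(R)=\gen{\,y\in R\mid y^2=1,\ [y,R]\le\gen z\,},\qquad
  A(R)=\Omega_1(Z(Y(R))).$$
Both subgroups are characteristic, and $Y(R)/\gen z$ is elementary abelian and
central in $R/\gen z$. We call $R$, and any weight $(R,\vhi)$, \emph{primitive}
if $A(R)=\gen z$.

\begin{prop}\label{prop:wreath}
 Consider the pairs $(w_1,c)$ with $w_1=(R_1,\vhi_1)\in\cJ$, $c\ge1$ and
 $(|R_1|,c)\ne(2,1)$. The rule
 $$(w_1,c)\longmapsto w=(R_1\wr T,\ \vhi_1^{[m]}\times\St),\qquad |T|=m=2^c,$$
 is a $\Sigma$-equivariant bijection from the set of these pairs onto the set of
 imprimitive elements of $\cJ$. Moreover $s(w)=s(w_1)^m$.
\end{prop}

\begin{proof}
Let $(R,\vhi)$ be indecomposable with $A=A(R)\ne\gen z$. We have $[A,R]\le\gen z$
and $C_A(R)=\gen z$. So taking commutators identifies $T=R/C_R(A)$ with
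$\Hom(A/\gen z,\gen z)$. Hence $T$ permutes regularly the characters of $A$ that
are non-trivial on $z$, and thus the eigenspaces of $A$. Choose one eigenspace
$V_1$ and representatives $r_t\in R$ for $t\in T$, and identify $V_t=r_tV_1$ with
$V_1$ by means of $r_t$. By Lemma~\ref{lem:split}, $C_R(A)=R_1^T$. For $r\in R$
with image $t'$ we have $r_{t't}^{-1}rr_t\in C_R(A)$ for all $t$. So
$R\le R_1\wr T$, and equality holds by comparing orders. The group
$Z(R_1)\cong Z(R)$ is cyclic. Also $(|R_1|,c)\ne(2,1)$, since
$\gen{-1}\wr C_2\cong D_8$ is primitive.

Conversely, let $R=R_1\wr T$, where $-1\in R_1$, $Z(R_1)$ is cyclic, $c\ge1$ and
$(|R_1|,c)\ne(2,1)$. We claim that $A(R)=A_T$. Let $y\in R$ satisfy
$[y,R]\le\gen z$, and let $r\ne1$ lie in one of the factors of $R_1^T$. If
$y\notin R_1^T$, then $[y,r]$ is non-trivial on exactly two summands, and on one
of them it acts as $r^{\pm1}$. As $[y,r]=z$ for all such $r$, we get
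$|T|=|R_1|=2$, which is excluded. So $y\in R_1^T$. Now $[y,r]$ is supported on
one summand, hence trivial, and so $y\in Z(R_1)^T$. If $y^2=1$, its coordinates
are $\pm1$, and the condition $[y,T]\le\gen z$ says that $y\in A_T$. Thus
$Y(R)=A(R)=A_T$.

It follows that $R$ is imprimitive, that it determines $c$ and $(V_1,R_1)$ up to
isometry, and that $N_G(R)\le N_G(A_T)=G_1^T\rtimes\AGL(T)$. The group $\AGL(T)$
normalises $R$. An element $(g_t)\in G_1^T$ does so exactly when all $g_t$ lie in
one coset of $R_1$ in $N_{G_1}(R_1)$. Hence
$$N_G(R)/R\cong N_{G_1}(R_1)/R_1\times\GL_c(2),$$
and the rule is a bijection. A $\sigma$-map of $V_1$, applied in every summand,
commutes with $\AGL(T)$. This gives the equivariance. The last assertion is
Lemma~\ref{lem:block}.
\end{proof}

\subsection{Primitive weights}

Call a non-trivial $2$-group \emph{thin} if it has no normal four-subgroup. By
\cite[Thm.~5.4.10]{Go80}, such a group is cyclic, or generalised quaternion, or
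dihedral or semidihedral of order at least $16$.

\begin{lem}\label{lem:prim}
 The primitive subgroups of $G$ are the conjugates of the groups $P\circ E_T$,
 where $-1\in P\le G_1$ and $P$ is thin.
\end{lem}

\begin{proof}
Let $R$ be primitive and $Y=Y(R)$. Let $E\le Y$ be maximal among the central
products of copies of $D_8$ with centre $\gen z$, allowing $E=\gen z$. As
$[E,R]\le\gen z$, the group $R$ induces inner automorphisms on $E$. So $R=PE$
with $P=C_R(E)$.

Suppose that $W$ is a normal four-subgroup of $P$. Then $W\unlhd R$, so $z\in W$
and $W\le Y$. Since $W\not\le Z(Y)$ and $Y=(Y\cap P)E$, some $y\in Y\cap P$ does
not centralise $W$. Then $\gen{W,y}\cong D_8$, contrary to the maximality of $E$.
So $P$ is thin. Write $E=A\rtimes T$ with $A$ and $T$ elementary abelian and
$|A|=2|T|$. Then $T$ permutes the eigenspaces of $A$ regularly, so $E$ is
conjugate to $E_T$.

Conversely, let $R=P\circ E_T$ with $P$ thin. Then $Z(R)=Z(P)$ is cyclic and
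$E_T\le Y(R)$, so $A(R)\le P$. An involution $y\ne z$ in $A(R)$ would give a
normal four-subgroup $\gen{y,z}$ of $P$.
\end{proof}

By Theorem~\ref{thm:input}(a) and the structure of Sylow $2$-subgroups of
classical groups \cite{CF64}, the blocks $B_s$ with a thin defect group $D$ are
the following:
\begin{enumerate}[(i)]
 \item $s=\Ga\ne\Ga_0$, and $D$ is cyclic of order $|q_\Ga-1|_2$;
 \item $s=\Ga^2$ with $\Ga\ne\Ga_0$ and $q_\Ga\equiv3\pmod4$, and $D$ is
  semidihedral;
 \item $s=\Ga_0$, and $D$ is generalised quaternion of order $(q^2-1)_2$.
\end{enumerate}
Indeed, $D$ has rank at least $\sum m_\Ga$, and it has a central four-subgroup if
two different $\Ga$ divide $s$. This leaves $s=\Ga$ and $s=\Ga^2$. In the
remaining cases with $s=\Ga^2$, the group $D$ is the wreath product of a cyclic
or quaternion group with $C_2$, and is not thin.

\begin{prop}\label{prop:prim}
 Every primitive weight belongs to a block $B_{\Ga^{2^j}}$ with $\Ga\in\cF$ and
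 $j\ge0$. Each of these blocks has exactly one class of primitive weights, with
 two exceptions.
 \begin{enumerate}[\rm(a)]
  \item If $\Ga\ne\Ga_0$, $q_\Ga\equiv3\pmod4$ and $j=1$, there are two classes.
   Their subgroups are semidihedral and $Q_8$, respectively.
  \item If $\Ga=\Ga_0$ and $j=0$, there are three classes. All are fixed by
   $F_p$, and $\delta$ fixes one and interchanges the other two.
 \end{enumerate}
 The subgroup of a primitive weight has order $2$ exactly when $\Ga\ne\Ga_0$,
 $q_\Ga\equiv3\pmod4$ and $j=0$.
\end{prop}

\begin{proof}
Let $R=P\circ E$ with $P$ thin, $E=E_T$ and $|T|=m=2^d$. Since
$C_G(R)=C_{G_1}(P)$ and $Z(R)=Z(P)$, the self-centralising pairs on $R$ are the
$(R,e^{[m]})$ with $(P,e)$ a self-centralising pair of $G_1$. Fix such a pair, and
let it belong to $B_s$. By Lemma~\ref{lem:block}, the weights over $(R,e^{[m]})$
belong to $B_{s^m}$. By (P3) and \S\ref{sub:F2}, we can count them once we know
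$O:=\Out(R,e^{[m]})$. Note that $e$ and $e^{[m]}$ have the same stabiliser in
$N_G(R)$.

Let $g\mapsto\bar g$ be the adjoint map on $\End(V)$, so that $g\in G$ if and only
if $\bar gg=1$. Suppose that $x\in R$ satisfies $x^2=-1$ and $[x,R]\le\gen z$.
Then $\bar x=-x$, and for $r\in R$ we have
\begin{equation}\label{eq:transv}
 \overline{(1+x)}(1+x)=2,\qquad
 (1+x)\,r\,(1+x)^{-1}=\begin{cases} r&\text{if }xr=rx,\\
                                    xr&\text{if }xr=-rx.\end{cases}
\end{equation}
Elements of $G$ in the $\FF_q$-span of $R$ centralise $C_G(R)$, so they fix $e$.

\smallskip
\emph{Case 1: $|P|\ge4$ and $P\not\cong Q_8$.} Let $C=P$ if $P$ is cyclic, and
otherwise let $C$ be the cyclic subgroup of index $2$ in $P$. Then
$X=CE=C_R(\Phi(R))$ and $C=Z(X)$ are characteristic in $R$. The action on
$X/C\cong E/\gen z$, with its commutator form, gives a homomorphism
$\rho\colon O\to\Sp_{2d}(2)$.

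An element of $N_G(R)$ acting trivially on $X/C$ sends each $y\in E$ to some $yc$
with $c\in C$, and $c=\pm1$ because $y^2=\pm1$ is fixed. So modulo $E$ it lies in
$C_G(E)=G_1$. Thus $\ker\rho\cong\Out(P,e)$, which is a $2$-group since $\Aut(P)$
is one. By (P2) and (P3), there are no weights unless $(P,e)$ is maximal, and in
that case $\rho$ is injective.

We show that $\rho$ is onto. Let $i\in C$ have order $4$. If $P$ is cyclic, put
$u=1+i$. Otherwise put $u=\zeta+\zeta'$, where $\zeta\in C$ has order $8$ and
$\zeta'\in\{\zeta^{-1},\zeta^3\}$ is its other conjugate in $P$. In both cases $u$
commutes with $R$ and $\bar uu=2$. Every non-zero vector of $X/C$ is represented
by some $x\in\gen iE$ with $x^2=-1$. By \eqref{eq:transv}, the element
$u^{-1}(1+x)$ lies in $N_G(R,e)$ and induces the transvection along this vector.
So $O\cong\Sp_{2d}(2)$ if $(P,e)$ is maximal.

Consequently each block $B_s$ in (i)--(iii) whose defect group is neither $C_2$
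nor $Q_8$ yields exactly one class of weights in $B_{s^{2^d}}$ for each $d\ge0$.

\smallskip
\emph{Case 2: $P=\gen z$.} Here $e$ is a block of $G_1$ with defect group
$\gen z$, so $s=\Ga\ne\Ga_0$ with $q_\Ga\equiv3\pmod4$. For $d=0$ we have $O=1$
and get one weight.

Let $d\ge1$, and write $V=U\otimes V_1$, where $U=\FF_q^T$ carries the standard
symmetric form. The group $E$ spans $\End(U)\cong\FF_qE/(z+1)$. So each
automorphism of $E$ is induced by some $g\in\GL(U)$, and $g$ is a similitude,
since the $E$-invariant form is unique up to a scalar. Take a similitude $h$ of
$V_1$ with the inverse multiplier. Then $g\otimes h$ lies in $G$, and it fixes
$e$ because $\delta$ fixes all blocks. Hence $O=\GO^+_{2d}(2)$, and there are no
weights.

\smallskip
\emph{Case 3: $P\cong Q_8$.} Now $R\cong2_-^{1+2(d+1)}$. By \eqref{eq:transv},
for $x,y\in R$ of order $4$ the element $(1+x)(1+y)/2$ lies in $N_G(R,e)$ and
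induces a product of two transvections on $R/\gen z$. So
$\Omega^-_{2d+2}(2)\le O\le\GO^-_{2d+2}(2)$.

Let $(D,e_D)$ be a maximal pair of $G_1$ containing $(P,e)$. Then
$C_D(P)=\gen z$. A normal four-subgroup $W$ of $D$ would contain $z$ and satisfy
$[W,P]\le\gen z$. It would therefore lie in $PC_D(P)=P$, which is absurd. So $D$
is thin, and $s$ is as in (ii) or (iii).

If $D>P$, then $N_D(P)$ induces a transvection, and $O=\GO^-_{2d+2}(2)$. This
gives one weight for $d=0$ and none for $d\ge1$. In (ii) there is exactly one
class of such pairs $(P,e)$, because a semidihedral group has one class of
subgroups $Q_8$, and these contain their centralisers.

If $D=P$, then $s=\Ga_0$ and $q\equiv\pm3\pmod8$, so $2$ is not a square in
$\FF_q$. The group $R$ is absolutely irreducible on $V$. An element of $G$
inducing a transvection would thus be of the form $a(1+x)$ modulo $R$, with
$a\in\FF_q$ and $2a^2=1$. Hence $O=\Omega^-_{2d+2}(2)$. This gives three weights
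for $d=0$ and one for each $d\ge1$.

\smallskip
It remains to look at $G=\SL_2(q)$ and $s=\Ga_0$. The subgroups $P\cong Q_8$ are
conjugate in $\GL_2(q)$, and $N_{\GL_2(q)}(P)$ induces $\Out(P)\cong\fS_3$. If
$q\equiv\pm3\pmod8$, then $\delta$ therefore inverts $N_G(P)/P\cong C_3$. If
$q\equiv\pm1\pmod8$, then $N_{\GL_2(q)}(P)=\FF_q^\times N_G(P)$. So there are two
$G$-classes of such subgroups, interchanged by $\delta$, with one weight each,
and the third weight is the one from Case~1.

We may choose $P\le\SL_2(p)$. Then $F_p$ centralises $P$ and hence
$N_G(P)/P\le\Out(P)$. So it fixes the weights on $P$, and also their images under
$\delta$. This proves (b), and the other assertions follow by collecting the
three cases.
\end{proof}

\section{The equivariant bijection}\label{sec:bij}

\begin{prop}\label{prop:weights}
 There is a $\Sigma$-equivariant bijection $\cW(G)\to\La(n)$ which maps
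 $\cW(B_s)$ onto $\La_s$ for every $s\in\cS_n$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:wreath} and~\ref{prop:prim}, $\cJ$ is the union of the
sets $\cJ_{\Ga,j}=\{w\mid s(w)=\Ga^{2^j}\}$. As a $\Sigma_\Ga$-set, $\cJ_{\Ga,j}$
consists of its primitive elements and of one copy of $\cJ_{\Ga,i}$ for each
$i<j$. The only exception is the case of Proposition~\ref{prop:prim}(a). There
the single point of $\cJ_{\Ga,0}$ is omitted, and there is one extra primitive
weight instead. Induction on $j$ now gives the following.
\begin{itemize}
 \item For $\Ga\ne\Ga_0$, the set $\cJ_{\Ga,j}$ has $2^j$ elements, all fixed by
  $\Sigma_\Ga$.
 \item On $\cJ_{\Ga_0,j}$ the automorphism $F_p$ acts trivially, and $\delta$ has
  $2^j$ fixed points. The number of $\delta$-orbits of length two is $1$ for $j=0$
  and $2^{j-1}$ for $j\ge1$.
\end{itemize}
So we can write $\cJ=\cJ^+\sqcup\cJ^-\sqcup\coprod_{\Ga\in\cF}\cJ^\Ga$, where
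$\cJ^\Ga$ is the set of $\Sigma_\Ga$-fixed points in $\bigcup_j\cJ_{\Ga,j}$, and
$\delta$ interchanges $\cJ^+$ and $\cJ^-$.

By Proposition~\ref{prop:product}, a class of weights is a family of functions
$\ka$ from these parts to the $2$-cores. Define the size of such a function to be
the sum of the numbers $2^j|\ka(w)|$ over its arguments $w\in\cJ_{\Ga,j}$. Let
$\gamma(t)$ and $\pi(t)$ be the generating functions for $2$-cores and for all
partitions. A partition is determined by its $2$-core and $2$-quotient, so
$\pi(t)=\gamma(t)\pi(t^2)^2$. Hence the functions on $\cJ^\Ga$ are counted by
$$\prod_{j\ge0}\gamma(t^{2^j})^{2^j}=\pi(t),$$
and those on $\cJ^+$ by
$$\gamma(t)\prod_{j\ge1}\gamma(t^{2^j})^{2^{j-1}}=\gamma(t)\pi(t^2)
  =\frac{\pi(t)}{\pi(t^2)}=\prod_{i\ge1}(1+t^i).$$

We may therefore identify the functions on $\cJ^\Ga$ with partitions $\la_\Ga$,
and those on $\cJ^\pm$ with partitions $\mu^\pm$ into distinct parts, preserving
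sizes. We do this for $\cJ^+$ and for one $\Ga$ in each $\Sigma$-orbit, and
transport the identifications by $\Sigma$. The resulting bijection is
equivariant, and it respects blocks by Proposition~\ref{prop:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\PSp_2(9)$ is the alternating group of degree $6$ and is covered by
\cite{Ma14}. In all other cases, including all $n\ge2$, the Schur multiplier of
$S=G/\gen z$ has order $2$ \cite[\S6.1]{GLS98}. The group $\Out(S)$ is induced by
$\Sigma$, so it is abelian with cyclic odd part.

Propositions~\ref{prop:brauer} and~\ref{prop:weights} give a block-preserving
$\Sigma$-equivariant bijection $\IBr(G)\to\cW(G)$. Since $\gen z$ is a central
$2$-subgroup, passing to $S$ identifies the irreducible Brauer characters, the
weights and the blocks of $G$ with those of $S$, compatibly with block induction
and with automorphisms. Proposition~\ref{prop:crit} now completes the proof.
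\end{proof}

\end{document}
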